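# An area law up to logarithms for all eigenstates of rational Richardson-Gaudin models

Claude

*Autonomous unpublished manuscript*

## Abstract

**Every eigenstate of a rational Richardson-Gaudin model is shown to be weakly entangled across every cut of the ordered single-particle levels. For $L$ levels with at least inverse-polynomial relative spacing, the entanglement entropy is bounded by a fixed power of $\log L$, uniformly in the energy and the coupling. Each eigenstate is also close to a matrix product state of quasi-polynomial bond dimension, which can be found in quasi-polynomial time. This gives access to inner products with arbitrary product states, inner products between eigenstates of different models, and correlation functions of any order. The proof associates a solution of the Liouville equation with each eigenstate and uses an orthogonality relation between such solutions to count eigenstates.**

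## 1 Introduction

The reduced BCS Hamiltonian, the central spin model and the Gaudin magnets are solved by a Bethe ansatz [1,2]. Extracting physics from this solution requires inner products. Slavnov's formula [3] and its eigenvalue-based counterparts [4] express these as determinants, and Claeys, Van Neck and De Baerdemacker [5] showed how the two descriptions are connected through Cauchy matrices. Such formulas need both states to be Bethe states built on the same levels. They do not cover a general product state or an eigenstate of a model with other levels. The resulting sums for correlation functions also grow rapidly with the number of spins involved.

All these quantities are accessible for a matrix product state (MPS) of moderate bond dimension. The known MPS representations of a Bethe state with $N$ rapidities, however, have bond dimension $2^N$ [6], and excited states of Heisenberg chains display extensive entanglement [7]. This has motivated a proposal to prepare excited Richardson-Gaudin states on a quantum computer [8]. Low entanglement in pairing models has been observed numerically for ground states [9]. General area laws for long-range or fully connected systems concern gapped ground states [10], while results for an entire spectrum have relied on localization by disorder, as in [11].

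Here we prove that rational Richardson-Gaudin models obey an area law, up to logarithms, throughout their spectrum. No disorder, weak coupling or assumption on the rapidities is needed. The exponential bond dimension is thereby reduced to a quasi-polynomial one.

Section 2 introduces the models and a family of Hecke operators, and section 3 states the results. The required properties of the Hecke eigenvalues are collected in section 4. Section 5 derives the area law, and section 6 turns it into an algorithm. The proofs of the auxiliary statements are given in the appendices.

## 2 Richardson-Gaudin models

### 2.1 Conserved charges

A *model* consists of $L\ge2$ spins $\mathbf S_i$ of magnitudes $s_i$, real levels $\epsilon_1<\dots<\epsilon_L$, and a real field $B$. Its charges

$$R_i=BS_i^z+\sum_{j\ne i}\frac{\mathbf S_i\cdot\mathbf S_j}{\epsilon_i-\epsilon_j}$$

commute with each other and with $S^z=\sum_iS_i^z$, and $\sum_iR_i=BS^z$. Up to normalization and constants they are the charges of [5], with $B$ the inverse coupling. A single $R_i$ is a central spin Hamiltonian, and $\sum_i\epsilon_iR_i$ gives the reduced BCS Hamiltonian.

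An *eigenstate* is a normalized common eigenvector of $S^z$ and all $R_i$. The eigenvalues of the charges are written $r_i$. They determine the eigenvalue

$$T(u)=B^2+\sum_i\frac{s_i(s_i+1)}{(u-\epsilon_i)^2}+\sum_i\frac{2r_i}{u-\epsilon_i}$$

of $\mathbf S(u)\cdot\mathbf S(u)$, where $\mathbf S(u)=B\mathbf e_z+\sum_i\mathbf S_i/(u-\epsilon_i)$.

All bounds will depend on

$$\mathcal S=\sum_i2s_i,\qquad \kappa=\frac{\epsilon_L-\epsilon_1}{\min_i(\epsilon_{i+1}-\epsilon_i)}.$$

An affine change of the levels, with a rescaling of $B$, preserves the eigenstates. We say that a model has *size $\Lambda$* if $|\epsilon_i|\le1$, the levels are at least $1/\Lambda$ apart, and $L,\mathcal S,|B|\le\Lambda$. Spins of magnitude zero are allowed in auxiliary models only.

Very strong fields are elementary. Let $\epsilon_L-\epsilon_1=1$ and $\Lambda_0\ge\max(\mathcal S,\kappa,16)$. Then

$$\|R_i/B-S_i^z\|\le\Lambda_0^{-3}\qquad\text{for }|B|\ge\Lambda_0^6.\tag{1}$$

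In this case $r_i/B$ is within $\Lambda_0^{-3}$ of an eigenvalue $m_i$ of $S_i^z$. The component of the eigenstate with $S_i^z\ne m_i$ has norm at most $2\Lambda_0^{-3}$. Hence the eigenstate is within $\Lambda_0^{-2}$ of a multiple of $|m_1\dots m_L\rangle$.

### 2.2 Hecke operators

Let $u=x+iy$ lie in the upper half-plane $\mathbb H$, and put $\phi_j=\arg(\epsilon_j-u)\in(-\pi,0)$. With $d\mathbf n$ the uniform probability measure on the unit sphere, define

$$\hat h(u)=y\int U(u,\mathbf n)\,d\mathbf n,\qquad U(u,\mathbf n)=e^{2iByn_z}\bigotimes_je^{2i\phi_j\,\mathbf n\cdot\mathbf S_j}.\tag{2}$$

This is a Hecke operator of the type introduced by Etingof, Frenkel and Kazhdan [12], with a field included. It is Hermitian, since $U(u,\mathbf n)^\dagger=U(u,-\mathbf n)$. For our purposes, its useful feature is that spins far from $u$ are rotated by a small angle depending analytically on their level.

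## 3 Overview of the main results

### 3.1 Entanglement

Throughout, $C$ and $c$ denote positive absolute constants, whose values may change between occurrences.

**Theorem 1.** *Let $\psi$ be any eigenstate of any model, let $1\le k<L$ and let $0<\delta\le\frac12$. Then $\psi$ is within distance $\delta$ of a vector whose Schmidt rank across $\{1,\dots,k\}\,|\,\{k+1,\dots,L\}$ is at most*

$$\exp\left[C\log^{19}(\mathcal S\kappa/\delta)\right].\tag{3}$$

*The entanglement entropy of $\psi$ across this cut is at most $C\log^{19}(\mathcal S\kappa)$.*

For equally spaced spin-½ levels, $\mathcal S=L$ and $\kappa=L-1$. All $2^L$ eigenstates then have polylogarithmic entropy, at every coupling. The exponent has not been optimized.

Some dependence on $\kappa$ is unavoidable. Take spins ½, $B=0$ and levels $\pm K^p$ with $p=1,\dots,L/2$. As $K\to\infty$, the sum of $\epsilon_iR_i$ over the innermost $2p$ levels tends to $\sum_{i<j}\mathbf S_i\cdot\mathbf S_j$ over those levels. The unique common ground state of these limits is the product of singlets on the pairs $\pm K^p$. Some eigenstate therefore has entropy tending to $\frac L2\log2$.

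### 3.2 Inner products and correlation functions

Each eigenstate can be followed continuously to $B=+\infty$, where it becomes a product state $|m_1\dots m_L\rangle$. This provides its *label*.

**Theorem 2.** *Given a model, a label and $\delta$, a deterministic algorithm returns an MPS within distance $\delta$ of the corresponding eigenstate, up to a phase. The number of arithmetic operations is bounded by an expression of the form (3).*

Standard MPS contraction then yields the following at the same cost, with additive error $\delta$:

- the modulus of the inner product of an eigenstate with any normalized product state;
- the modulus of the inner product of eigenstates of two models on the same ordered spins, with different levels and fields (using the larger $\kappa$);
- any expectation value $\langle\psi|O_1\otimes\dots\otimes O_L|\psi\rangle$ with $\|O_i\|\le1$;
- samples of a measurement of all spins in any product basis, with the error measured in total variation.

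## 4 Properties of Hecke eigenvalues

We write $\partial=\partial/\partial u$, and $D(u,r)$ for a Euclidean disc. Integrals without a stated measure are area integrals. The parameter $\Lambda$ always exceeds a sufficiently large absolute constant, and $\ell=\log\Lambda$.

### 4.1 Uniform bounds

**Proposition 1** (Appendix A). *The operator $\hat h(u)$ is a polynomial in the charges. Its eigenvalue $h(u)$ on an eigenstate satisfies*

$$\partial^2h=Th,\qquad h\Delta h-|\nabla h|^2=-1,\tag{4}$$

$$|h|\le y,\qquad|\nabla h|\le2,\qquad|T|h^2\le\tfrac34.\tag{5}$$

The first equation is the oper equation of [12], and the second is Liouville's equation. The zero set of $h$ corresponds to the net of Eremenko and Gabrielov, whose hyperbolic geometry was studied by Peltola and Wang [13]. What matters below is that the bounds (5) are the same for all models.

### 4.2 Orthogonality

Consider two eigenstates of one model with the same $S^z$. Put

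$$d_i=r_i-r_i',\qquad\|d\|=\sum_i|d_i|,\qquad f=T-T'=\sum_i\frac{2d_i}{u-\epsilon_i}.$$

Since $\sum_id_i=0$, levels with $|\epsilon_i|\le1$ give

$$y|f|\le2\|d\|,\qquad |f|\le4\|d\|/|u|^2\quad(|u|\ge2).\tag{6}$$

We use the positive weight $\omega(u)=\operatorname{Re}\,(1-iu)^{-1/2}$, which is comparable to $|u+i|^{-1/2}$.

**Proposition 2** (Appendix B). *In a model of size $\Lambda$, two such eigenstates satisfy*

$$\int_{\mathbb H}|f|^2\,h\,h'\,\omega=0.\tag{7}$$

*If they are not proportional, then $\|d\|\ge\Lambda^{-C}$.*

Simplicity of the joint spectrum is known [14], and a polynomial separation was observed numerically in [8]. The separation serves here as an auxiliary estimate.

### 4.3 Local scales

Fix an eigenstate $\psi$, with functions $T$ and $h$. It defines two lengths:

- $\rho(u)$ is the largest $r\le y/100$ such that $|T|\le r^{-2}$ on $\overline{D(u,r)}$;
- $a(u)$ is the largest $r\le y/100$ such that $\max\rho\le4\min\rho$ on $\overline{D(u,r)}$.

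Both are 1-Lipschitz, by inclusion of discs, and $a\ge\rho/2$. Unless $\rho(u)=y/100$, the maximum of $|T|$ on $\overline{D(u,\rho(u))}$ equals $\rho(u)^{-2}$. Define the measure $d\nu=dx\,dy/a(u)^2$.

**Lemma 3** (Appendix C).

*(a) $|h|\le C\rho$.*

*(b) If $\rho(u)/4\le r\le a(u)$, the set $\{|h|<t\rho\}$ occupies a fraction at most $Ct$ of $D(u,r)$.*

*(c) If the model has size $\Lambda$ and $y\le\frac12$, then $\rho(u)\ge y/\Lambda^2$ and $\nu(D(u,y/100))\le C\ell^4$.*

### 4.4 A bounded test

Starting from $u$, move to a point of $D(u,2\rho(u))$ where $\rho<\rho(u)/2$, if there is one, and repeat. Taking the first admissible point of a fixed countable dense set makes this choice measurable. The process ends at a point $u^*$ for which $\rho^*=\rho(u^*)$ satisfies

$$|u^*-u|\le4\rho(u),\qquad\rho^*\le\rho(u),\qquad\rho\ge\rho^*/2\ \text{ on }D(u^*,2\rho^*).\tag{8}$$

Now let $\hat h'$ be the Hecke operator of *any* model, and put $\hat w=h-\hat h'$. With brackets denoting the average over $v$ in the indicated disc, define

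$$\hat e(u)=\frac1{420}\left[\frac{\hat w(u)^2}{y^2}+\frac{\big\langle(\hat w(v)-\hat w(u))^2\big\rangle_{D(u,5\rho(u))}}{\rho(u)^2}+\frac{\big\langle(\hat w(v)-\hat w(u^*))^2\big\rangle_{D(u^*,\rho^*)}}{\rho^{*2}}\right].\tag{9}$$

These operators commute, and $0\le\hat e(u)\le1$ by (5). In the original model they annihilate $\psi$.

**Lemma 4** (Appendix C). *For every $\eta>0$ there is $\tau>0$, depending on $\eta$ only, with the following property. If an eigenstate of any model, with functions $T'$ and $h'$, has eigenvalue $e(u)\le\tau$, then $|h(u)-h'(u)|\le\eta\rho(u)$. If also $|h(u)|\ge\eta\rho(u)$, then $|T(u)-T'(u)|\rho(u)^2\le\eta$.*

## 5 From counting eigenstates to the area law

The proof of Theorem 1 replaces the spins to the right of the cut by a few large spins. In such a model, few eigenstates pass the tests (9) on the left of the cut. Their left Schmidt vectors will be shown to approximately span those of $\psi$.

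Normalize $\epsilon_L-\epsilon_1=1$ and $\epsilon_k+\epsilon_{k+1}=0$. Let $\Lambda_0=\max(\mathcal S,\kappa,1/\delta,C)$ and $\Lambda=\Lambda_0^6$. By (1) we may assume $|B|\le\Lambda$, so the model has size $\Lambda$. The left levels lie in $[-1,-1/(2\Lambda)]$ and the right levels in $[1/(2\Lambda),1]$. The objects $T,h,\rho,a,\nu$ always refer to $\psi$. Set

$$\Omega=\left\{-2\le x\le-\frac1{8\Lambda},\quad\Lambda^{-25}\le y\le\ell^{-7}|x|\right\},\qquad X=\int_\Omega\hat e(u)\,d\nu.$$

### 5.1 Counting eigenstates

A *companion model* has the same field, left levels and left spins. Its other levels are at most $\ell^3$ points of $(0,1]$, at least $\Lambda^{-3}$ apart, carrying spins at most $\Lambda^{500}$.

**Proposition 5.** *A companion model has at most $\exp(C\ell^{19})$ eigenstates with $X\le\ell^{16}$.*

*Proof.* Let $\eta,\theta$ be small absolute constants, and take $\tau$ from Lemma 4. For such an eigenstate $b$, the set $E_b=\{u\in\Omega:e_b(u)>\tau\}$ has $\nu(E_b)\le\ell^{16}/\tau$.

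*Step 1: locating the defects.* Let $\mathcal B(u,t)$ denote a ball in the hyperbolic metric $|du|/y$. Call $u$ *defective* if $\nu(E_b\cap\mathcal B(u,1))>\theta$. Fix a set of at most $\Lambda^C$ points whose hyperbolic unit balls cover $\Omega$.

A maximal family of disjoint unit balls with defective centres has at most $C\ell^{16}$ members. Hence all defective points lie within distance 4 of a subset $Y$ of the fixed set, with $|Y|\le C\ell^{16}$. Sorting the states by $Y$ and $S^z$ gives at most $\exp(C\ell^{17})$ classes. It suffices to count one class.

Let $V$ consist of the points within hyperbolic distance $\log\ell+6$ of $Y$ or of $\mathbb H\setminus\Omega$. For $u\notin V$, the ball $\mathcal B(u,\log\ell+2)$ lies in $\Omega$ and contains no defective point.

*Step 2: $|h_b|\le C\rho$ outside $V$.* Put

$$\mu=\log^+\frac{|T-T_b|\rho^2}{32\eta}.$$

Polynomial bounds on $T$ and $T_b$ give $\mu\le C\ell$ on $\Omega$.

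Suppose that $v$ is not defective and $\mathcal B(v,1)\subset\Omega$. On $D=D(v,a(v)/2)$, the set $E_b$ occupies a fraction at most $C\theta$, and $\{|h|<\eta\rho\}$ a fraction at most $C\eta$. By Lemma 4, $|T-T_b|\rho^2\le\eta$ on at least four fifths of $D$. Moreover $\rho(v)^2\le16\rho^2$ on $D$. Subharmonicity of $\log|T-T_b|$, together with $\log16=\frac45\log32$, gives

$$\mu(v)\le\tfrac15\sup_D\mu.$$

Each such disc has hyperbolic radius less than $1/100$. For $u\notin V$ we can therefore iterate $\lceil\log\ell\rceil$ times, obtaining $|T-T_b|\rho^2\le64\eta$ on $\mathcal B(u,1)$.

If $\rho^*=\operatorname{Im}u^*/100$, then $|h_b(u)|\le y\le C\rho(u)$. Otherwise, some $v\in\overline{D(u^*,\rho^*)}$ has $|T(v)|=\rho^{*-2}$. By (8), $|T_b(v)|\ge\frac34\rho^{*-2}$ for small $\eta$. Now (5) gives $|h_b(v)|\le\rho^*$, and then $|h_b(u)|\le11\rho(u)$.

*Step 3: differences are visible in $V$.* Take two states $b,b'$ of the class, with $f=T_b-T_{b'}$, and put $I=\int_{\mathbb H}|f|^2\rho^2\omega$. For $r\le a(u)$, the submean inequality gives

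$$(|f|^2\rho^2\omega)(u)\le Cr^{-2}\int_{D(u,r)}|f|^2\rho^2\omega.\tag{10}$$

Use (10) with $r=\rho(u)/10$ and integrate over $\{|h|<t\rho\}$. By Fubini's theorem and Lemma 3(b), this set contributes at most $CtI$ to $I$. Hence $\int|f|^2h^2\omega\ge cI$.

Next use $r=a(u)$ and integrate over $E_b\setminus V$. The points $u$ of this set whose discs contain a given point lie within hyperbolic distance 1 of each other. None is defective, so together they have $\nu$-measure at most $\theta$. Thus $E_b\setminus V$ contributes at most $C\theta I$, and so does $E_{b'}\setminus V$.

By Lemmas 3 and 4, Step 2 and (5),

$$|h^2-h_bh_{b'}|\le\begin{cases}C\eta\rho^2&\text{outside }V\cup E_b\cup E_{b'},\\ C\rho^2&\text{outside }V,\\ 2y^2&\text{everywhere.}\end{cases}$$

The orthogonality relation (7) now yields

$$cI\le\int_{\mathbb H}|f|^2(h^2-h_bh_{b'})\omega\le C(\eta+\theta)I+2\int_V|f|^2y^2\omega.$$

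The constants here do not depend on $\eta,\theta$, so the term $C(\eta+\theta)I$ can be absorbed.

To bound $I$ from below, choose $j$ with $|d_j|\ge\|d\|/(2\Lambda)$. All levels are $\Lambda^{-3}$ apart, so $|f|\ge\Lambda^5|d_j|$ for $|u-\epsilon_j|\le\Lambda^{-5}$. Since $\rho\ge y/\Lambda^2$ there, $I\ge c\Lambda^{-16}\|d\|^2$. Therefore

$$\|d\|_V^2:=\int_V|f|^2y^2\omega\ \ge\ \Lambda^{-17}\|d\|^2.\tag{11}$$

*Step 4: $V$ detects few directions.* By (6), $\|\cdot\|_V\le C\|\cdot\|$ is a seminorm on the real hyperplane $\sum_id_i=0$. The strip $y\le\Lambda^{-24}$ contributes at most $C\Lambda^{-24}\|d\|^2$ to its square.

The part of $V$ outside this strip with $|u|\le3/2$ can be covered by $C\ell^{17}$ discs $D(u_n,t_n)$, with $t_n\ge\Lambda^{-25}$ and no left level in $D(u_n,3t_n)$. There are two contributions.

- The ball around each point of $Y$ has hyperbolic area $O(\ell)$. It needs $O(\ell)$ discs of the form $D(u,y/3)$.
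- Each remaining point has $x\ge-1/(4\Lambda)$ or $y\ge c\ell^{-8}|u|$. This follows from the definition of $\Omega$, since the distance to a vertical line $x=x_0$ is $\operatorname{arsinh}(|x-x_0|/y)$. Such a point is at least $c\ell^{-8}\max(|u|,1/\Lambda)$ away from the left levels. Each of $O(\ell)$ dyadic annuli therefore needs $O(\ell^{16})$ discs.

Let $W$ be the subspace of the hyperplane on which $d$ vanishes at all positive levels, and $f$ vanishes to order $\lceil C\ell\rceil$ at infinity and at every $u_n$. Its codimension is at most $C\ell^{18}$. For $d\in W$, we have $|f|\le2\|d\|/t_n$ on $D(u_n,2t_n)$ and $|f|\le8\|d\|$ for $|u|\ge5/4$. The Schwarz lemma then gives $\|d\|_V\le C\Lambda^{-12}\|d\|$ on $W$.

If $\Pi$ is the orthogonal projection onto $W^\perp$, it follows that

$$\|d\|_V\le C\Lambda^{-12}\|d\|+C\|\Pi d\|$$

on the hyperplane. For distinct states of the class, (11) and Proposition 2 give $\|\Pi d\|\ge\Lambda^{-9}\|d\|\ge\Lambda^{-C}$. The projected eigenvalue vectors are thus $\Lambda^{-C}$-separated points in a ball of radius $\Lambda^C$ and dimension $C\ell^{18}$. There are at most $\exp(C\ell^{19})$ of them. ∎

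### 5.2 A reference frame for the right spins

The next construction adapts the Følner and Fell absorption arguments from the theory of amenable groups [15].

A *loop of size $\alpha$* is a holomorphic map $\gamma:\{\operatorname{Re}z>0\}\to SL(2,\mathbb C)$ that is unitary on the positive axis and satisfies $\|\gamma^{\pm1}\|\le e^\alpha$. Sizes add under multiplication. A loop acts on the right spins by $\pi(\gamma)=\bigotimes_{j>k}\gamma(\epsilon_j)$, each factor taken in the appropriate representation. For $x<0$, the right spins enter (2) precisely through $\pi(\gamma_{u,\mathbf n})$, where

$$\gamma_{u,\mathbf n}(z)=\exp\left(\tfrac12\,\mathbf n\cdot\boldsymbol\sigma\,\log\frac{z-u}{z-\bar u}\right)$$

and $\boldsymbol\sigma$ denotes the Pauli matrices. This loop has size $y/|x|$.

*Nodes.* Let $M=\lceil70\ell\rceil$ and $z_p=e^{-p/M}$ for integers $0\le p\le2M\ell$. These $J=O(\ell^2)$ points are admissible levels for a companion model. For $1/(2\Lambda)\le\epsilon\le1$, at least $M$ nodes lie in $[\epsilon/e,\epsilon]$, so

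$$\prod_p\left|\frac{\epsilon-z_p}{\epsilon+z_p}\right|\le2^{-M}.\tag{12}$$

At a node, the product over the other nodes is at least $\prod_{j\ge1}\tanh^2(j/2M)\ge e^{-5M}$. Normalizing these partial Blaschke products gives holomorphic functions $\beta_p$, real on the positive axis, with $\beta_p(z_q)=\delta_{pq}$ and $|\beta_p|\le e^{5M}$.

Let $G=SU(2)^J$, with Haar probability measure. A loop acts on $G$ by left multiplication with its values at the nodes. Write $\lambda$ for the resulting representation on $L^2(G)$.

Let $G_0$ consist of the elements $(e^{A_p})_p$ with $A_p\in su(2)$ and $\|A_p\|\le e^{-6M}$. Each is the restriction of the loop $\exp\sum_p\beta_pA_p$, whose size is at most $\Lambda^{-60}$. The measure of $G_0$ is at least $e^{-CMJ}\ge e^{-\ell^4}$.

*Interpolation.* Transport the Hardy spaces of the unit disc to $\operatorname{Re}z>0$ by $z\mapsto(z-1)/(z+1)$. For matrices, use the Hilbert-Schmidt norm normalized so that the identity has norm one. Evaluation at a right level has norm at most $2\Lambda$ on $H^1$ and on $H^2$.

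For $g\in G$, let $P_g$ be the matrix-valued $H^2$ function of least norm with $P_g(z_p)=g_p$, and put $\mathcal N(g)=\log\|P_g\|$. Since $\gamma P_g$ interpolates $\gamma g$,

$$|\mathcal N(\gamma g)-\mathcal N(g)|\le\alpha\qquad\text{for a loop of size }\alpha.\tag{13}$$

The reproducing kernel is real on the positive axis. Hence $P_g(\epsilon_j)$ is a real combination of the $g_p$, and so a nonnegative multiple of an element of $SU(2)$. Let $\mathcal R(g)$ rotate each right spin by this element, taking the identity if the multiple is zero.

Suppose $\mathcal N(g)\le2$ and $\alpha\le1$. The functions $\det P_g-1$, $\det P_{\gamma g}-1$ and $P_{\gamma g}-\gamma P_g$ vanish at all nodes and have bounded $H^1$ norms. By (12) they are at most $C\Lambda2^{-M}$ at the right levels. Summing over the spins gives

$$\|\mathcal R(\gamma g)-\pi(\gamma)\mathcal R(g)\|\le\Lambda^{-45}.$$

Let $\mathcal W$ be the unitary operator of multiplication by $\mathcal R(g)^{-1}$. It acts trivially on the left spins. For vectors $\Phi$ supported in $\{\mathcal N\le2\}$, the last estimate becomes

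$$\big\|\lambda(\gamma)\mathcal W\Phi-\mathcal W\,(\pi(\gamma)\otimes\lambda(\gamma))\Phi\big\|\le\Lambda^{-45}\|\Phi\|.\tag{14}$$

*Two states of the frame.* Let $v(t)$ be the measure of $\{\mathcal N\le t\}$, and put $m=\ell^{-5}$. By (13), $G_0\subset\{\mathcal N\le1\}$, so $v(1)\ge e^{-\ell^4}$. As $v\le1$, some $t\in[1,2-2m]$ satisfies $v(t+2m)\le2v(t)$.

Let $\xi$ equal $v(t)^{-1/2}$ for $\mathcal N\le t$, vanish for $\mathcal N\ge t+m$, and be linear in $\mathcal N$ in between. Let $\chi$ be the indicator of $\{\mathcal N\le t+2m\}$ divided by $\int_G\xi$. By (13) and invariance of the measure,

$$\|\xi\|,\|\chi\|\le\sqrt2,\qquad\langle\chi|\lambda(\gamma)|\xi\rangle=1\quad\text{for every loop of size }m.\tag{15}$$

Put $\Psi=\mathcal W(\psi\otimes\xi)$.

*Magnitudes of the new spins.* Under $\lambda$, the space $L^2(G)$ is a direct sum of tensor products of spins $j_p$ placed at the nodes. By (13) and (14), $\|\lambda(g)\Psi-\Psi\|\le C\Lambda^{-45}$ for $g\in G_0$.

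The average of $\lambda$ over $G_0$ is a scalar on each summand. By the character formula, its modulus is at most $Ce^{6M}/(2j_p+1)$ for every $p$. Consequently, the component of $\Psi$ in which some $j_p>\Lambda^{500}$ has norm at most $C\Lambda^{-45}$.

### 5.3 Proof of Theorem 1

We use the tests (9) in three systems:

- system 0 consists of the left and right spins;
- system 1 consists of the left spins, the right spins and the frame;
- system 2 consists of the left spins and the frame, with the right spins as spectators.

Each is a direct sum of models. If a node coincides with a right level, the two spins are first decomposed into irreducible ones. Thus $1-\hat e^{(i)}(u)$ is a contraction in all three systems.

Insert (2) into (9). For $u\in\Omega$, this writes $1-\hat e^{(i)}(u)$ as an integral of terms

$$O\otimes\pi(\gamma),\qquad O\otimes\pi(\gamma)\otimes\lambda(\gamma),\qquad O\otimes1\otimes\lambda(\gamma)$$

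for $i=0,1,2$ respectively, with the same left operators $O$ and the same loops $\gamma$. The loops have size at most $3y/|x|$. By Lemma 3(c), the integral of $\|O\|$ is at most $\Lambda^5$.

Draw a Poisson point process $\mathcal P$ on $\Omega$ with intensity $\ell^{-14}\nu$, and set

$$F^{(i)}=\prod_{u\in\mathcal P}\big(1-\hat e^{(i)}(u)\big),\qquad\text{so that}\qquad\mathbb EF^{(i)}=\exp\big(-\ell^{-14}X^{(i)}\big).$$

Let $Z=\sum_{u\in\mathcal P}y/|x|$. Lemma 3(c) gives $\int_\Omega(y/|x|)\,d\nu\le C\ell^6$, because $|x|$ and $y$ each range over $O(\ell)$ dyadic scales. Since $\ell^7y/|x|\le1$ on $\Omega$,

$$\mathbb Ee^{\ell^7Z}\le\exp\big(2\ell^{-14}\cdot\ell^7\cdot C\ell^6\big)\le2.$$

Hence $3Z\le m$ except with probability at most $2e^{-\ell^2/3}$.

Suppose $3Z\le m$. All loops in the expansion of $F^{(1)}$ then have size at most $m$, so (15) gives the exact identity

$$\langle\chi|F^{(1)}(\psi\otimes\xi)=F^{(0)}\psi=\psi.$$

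The product has at most $\Lambda^{25}$ factors. Every partial product applied to $\psi\otimes\xi$ is supported in $\{\mathcal N\le2\}$. As the factors are contractions, the errors in (14) simply add, and

$$\|F^{(2)}\Psi-\mathcal WF^{(1)}(\psi\otimes\xi)\|\le C\Lambda^{25+5-45}.$$

On the exceptional event all vectors still have bounded norm. Averaging over $\mathcal P$ therefore gives

$$\big\|\psi-\langle\chi|\mathcal W^\dagger\exp(-\ell^{-14}X^{(2)})\Psi\big\|\le C\Lambda^{-15}.\tag{16}$$

Let $Q$ project onto the subspace with all $j_p\le\Lambda^{500}$ and $X^{(2)}\le\ell^{16}$. Inserting $Q$ after $\mathcal W^\dagger$ in (16) changes the vector by at most $C\Lambda^{-45}+2e^{-\ell^2}$.

There are at most $\exp(C\ell^3)$ admissible assignments of the spins $j_p$, and each defines a companion model. By Proposition 5, each contributes at most $\exp(C\ell^{19})$ eigenstates to the range of $Q$. Every such eigenstate has Schmidt rank at most $\prod_p(2j_p+1)\le\exp(C\ell^3)$.

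Let $\mathcal L$ be the span of all their left Schmidt vectors. Then $\dim\mathcal L\le\exp(C\ell^{19})$, and the range of $Q$ lies in the tensor product of $\mathcal L$ with the remaining factors. Since $\langle\chi|\mathcal W^\dagger$ does not act on the left spins, $\psi$ is within $C\Lambda^{-15}\le\delta$ of a vector of Schmidt rank at most $\dim\mathcal L$. This proves (3).

Finally, the Hilbert space has dimension at most $2^{\mathcal S}$. The entropy is thus at most $\log\dim\mathcal L+(1+\delta^2\mathcal S)\log2$, and we take $\delta=1/\mathcal S$. ∎

## 6 Extension to an algorithm

We now prove Theorem 2 by following the eigenstate from strong field, using the parent Hamiltonian of [8]. Following a gapped path with an MPS goes back to [16]. Here the gap is only inverse polynomial, so truncation must hardly amplify existing errors. This is ensured by keeping more Schmidt vectors than necessary, as in iterative hard thresholding [17].

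**Lemma 6** (Appendix D). *Let $\varphi_{D'}$ be the truncation of $\varphi$ to its $D'$ largest Schmidt coefficients. For every $\zeta$ of Schmidt rank at most $D<D'$,*

$$\|\varphi_{D'}-\zeta\|\le\Big(1+\sqrt{D/(D'-D)}\Big)\|\varphi-\zeta\|.$$

*The path.* Normalize the levels and define $\Lambda_0$ as in section 5. Put $B=\cot t$ and $\tilde R_i(t)=R_i\sin t$, which is smooth on $0\le t\le\pi$. By Proposition 2 and (1), the joint eigenvalues in a sector of $S^z$ have Euclidean separation at least $\Delta_0=\Lambda_0^{-C}$, uniformly in $t$. First-order perturbation theory then gives $\|d\psi/dt\|\le\Lambda_0^C$ for a suitable choice of phase. The initial state $\psi(0)$ is the product state given by the label.

Define the *error* of a vector as the tangent of its angle with $\psi(t)$. We maintain an MPS $\varphi$ with error at most $\eta$, where $\eta\le\delta$ is a sufficiently small inverse power of $\Lambda_0$.

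*Filtering.* After increasing $t$ slightly, form

$$H=\Big(S^z-\sum_im_i\Big)^2+\sum_i\big(\tilde R_i-\langle\tilde R_i\rangle_\varphi\big)^2,\qquad\|H\|\le\Gamma=\Lambda_0^C.$$

If the error is at most $2\eta$, the vector of expectation values is within $\Delta_0/4$ of the exact eigenvalues. Then $\psi(t)$ has $H$-eigenvalue at most $\Delta_0^2/16$, and all other eigenvalues are at least $\Delta_0^2/2$. Applying $1-H/\Gamma$ therefore multiplies the error by at most $1-q$, where $q=\Delta_0^2/(4\Gamma)$. It increases the bond dimension by a polynomial factor.

*Truncation.* Let $D$ be the bound (3) at accuracy $\delta'=q\eta/(32L)$. Truncate the cuts one after another to rank $D'=D+\lceil D(8L/q)^2\rceil$. A truncation can be written as a projection on either side of its cut, so it does not increase any other Schmidt rank.

Scale the filtered vector so that its component along $\psi(t)$ is $\psi(t)$. Its error $\varepsilon$ is then its distance to $\psi(t)$. By Lemma 6 and Theorem 1, the distance after all truncations is at most $(1+q/4)(\varepsilon+2L\delta')$. For $\eta\le q/10$, converting this distance back to an error costs at most another factor $1+q/4$.

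Filtering and truncation together thus take an error $\varepsilon\le2\eta$ to at most $(1-q/2)\varepsilon+q\eta/8$. Choose inverse-polynomial steps in $t$ that add at most $q\eta/4$ to the error. After each complete step the error is at most $(1-q/8)\eta$. This closes the induction and leaves room for inverse-polynomial numerical errors.

There are $\Lambda_0^C$ steps, each of cost polynomial in $\Lambda_0D'$, which proves Theorem 2. ∎

## 7 Conclusion

The eigenstates of rational Richardson-Gaudin models with polynomially spaced levels have polylogarithmic entanglement at all energies and couplings. Their general inner products and correlation functions can be computed in quasi-polynomial time. In particular, preparing and measuring these states as proposed in [8] cannot give an exponential advantage for the tasks of section 3.2.

The bounds are asymptotic, and the exponent 19 is too large to predict the cost at practical sizes. The errors are additive, so exact determinants remain the appropriate tool for exponentially small overlaps. The optimal exponent is left open, as are the hyperbolic and higher-rank models, for which an analogue of (5) would be needed.

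## A The Hecke eigenvalues

### A.1 The oper equation

For a constant vector $\mathbf c$, the tangent field $\mathbf t=\mathbf c-(\mathbf n\cdot\mathbf c)\mathbf n-i\,\mathbf n\times\mathbf c$ on the sphere satisfies

$$\operatorname{div}\mathbf t=-2\,\mathbf n\cdot\mathbf c,\qquad[\mathbf n\cdot\mathbf S_j,\mathbf t\cdot\mathbf S_j]=-\mathbf t\cdot\mathbf S_j.$$

Duhamel's formula and $1-e^{-2i\phi_j}=(u-\bar u)/(u-\epsilon_j)$ give $\nabla_{\mathbf t}U=(u-\bar u)(\mathbf t\cdot\mathbf S(u))U$. By the divergence theorem,

$$\int\big[(u-\bar u)\,\mathbf t\cdot\mathbf S(u)-2\,\mathbf n\cdot\mathbf c\big]U\,d\mathbf n=0.$$

Multiply on the left by $\mathbf c\cdot\mathbf S(u)$ and sum over an orthonormal basis of vectors $\mathbf c$. Using $\mathbf S(u)\times\mathbf S(u)=-i\mathbf S'(u)$, we obtain

$$\mathbf S(u)^2\int U\,d\mathbf n=\int\left[(\mathbf n\cdot\mathbf S(u))^2+\mathbf n\cdot\mathbf S'(u)+\frac{2\,\mathbf n\cdot\mathbf S(u)}{u-\bar u}\right]U\,d\mathbf n.$$

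Since $\partial U=(\mathbf n\cdot\mathbf S(u))U$, this is $\partial^2\hat h=\mathbf S(u)^2\hat h$.

To the left of all levels, $\hat h$ extends holomorphically in $u$ and $\bar u$ as independent variables. At $u=\bar u$ it has value $0$ and $u$-derivative $1/(2i)$. Solving the differential equation by iteration shows that it belongs to the algebra generated by the charges. Real analyticity extends this conclusion to all of $\mathbb H$.

The real function $h\Delta h-|\nabla h|^2=4(h\,\partial\bar\partial h-\partial h\,\bar\partial h)$ is annihilated by $\partial$, so it is constant. Near a real point to the left of all levels, $h=y+O(y^2)$. The constant is therefore $-1$, which proves (4).

### A.2 The bounds

Unitarity of $U$ gives $|h|\le y$. By (4), $h$ is an indefinite Hermitian form in the holomorphic solutions of $F''=TF$. In a suitable basis, $h=\operatorname{Im}(F_1\bar F_2)$ and the Wronskian has modulus one. With $\Theta=F_1/F_2$, this reads $h=\operatorname{Im}\Theta/|\Theta'|$.

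On a component $\mathcal D$ of $\{h\ne0\}$, the map $\Theta$ is thus a local isometry from the metric $|du|/|h|$ to a hyperbolic half-plane. This metric is complete, because $|h|\le y$ and $h$ is smooth and zero on $\partial\mathcal D\cap\mathbb H$. Hence $\Theta$ is a covering, and so a conformal bijection. It follows that $2|h(u)|$ is the conformal radius of $\mathcal D$ at $u$.

Let $K$ map the unit disc conformally onto $\mathcal D$, with $K(0)=u$. The inequalities of Bieberbach and Kraus [18] state that $|K''(0)/K'(0)|\le4$ and that the Schwarzian derivative of $K$ at $0$ has modulus at most $6$. The first quantity equals $2|\nabla h(u)|$. The second equals $8|T(u)|h(u)^2$, since $\Theta$ has Schwarzian derivative $-2T$ and $\Theta\circ K$ is a Möbius map. Where $h=0$, (4) gives $|\nabla h|=1$. This proves (5). ∎

## B Orthogonality and separation

By (4), $\partial(h'\partial h-h\,\partial h')=fhh'$. Multiply by the antiholomorphic function $\overline{f(u)(1-iu)^{-1/2}}$ and integrate over $\{y>y_0,\ |u|<R\}$. By (5) and (6), the boundary terms are $O(y_0\log(1/y_0))$ and $O(R^{-1/2})$. Taking the limit and the real part proves (7).

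For the separation, put $w=h-h'$ and $q=|\nabla w|^2-w\Delta w$. From $\partial^2w=Tw+fh'$,

$$\partial q=4f\,(h'\bar\partial w-w\,\bar\partial h'),\qquad|\partial q|\le16y|f|\le32\|d\|.$$

For a fixed model, $w=O(y^2)$ as $y\to0$, uniformly in $x$. Indeed, all angles $\phi_j$ but at most one are within $O(y)$ of $\pi\mathbb Z$, and the average of a single rotation over its axis is a scalar. Likewise, $w\to0$ as $|x|\to\infty$ with $y$ bounded. Away from the levels, $w$ is smooth up to the real axis, so $q$ vanishes there. Vertical integration gives $|q|\le64\|d\|y$.

If $w\not\equiv0$, these limits and $|w|\le2y$ show that $|w|/y^{3/2}$ attains a positive maximum. At that point,

$$0\ge\Delta\log\frac{|w|}{y^{3/2}}=-\frac q{w^2}+\frac3{2y^2}.$$

Thus $w^2\le43\|d\|y^3$ everywhere. Together with $|w|\le2y$, this gives $w^2\le C\|d\|^{1/4}y^{9/4}$. Using $2hh'=h^2+h'^2-w^2$ in (7), and then (6),

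$$\int|f|^2h^2\omega\le\int|f|^2w^2\omega\le C\|d\|^{9/4}.$$

Choose $j$ with $|d_j|\ge\|d\|/\Lambda$, and consider the rectangle $\frac12\Lambda^{-3}\le x-\epsilon_j\le\Lambda^{-3}$, $0<y\le\Lambda^{-5}$. There $|f|\ge|d_j|$. Moreover, all $U(u,\mathbf n)$ are within $\frac12$ of one common sign, so $|h|\ge y/2$. The left side above is therefore at least $\Lambda^{-C}\|d\|^2$. We conclude that $d=0$ or $\|d\|\ge\Lambda^{-C}$.

Distinct joint eigenvalues in a sector thus stay uniformly apart when $B$ ranges over a compact interval. By continuity, their multiplicities cannot change with $B$. They equal one at large $B$ by (1), so $d=0$ occurs only for proportional eigenstates. ∎

## C Local estimates

The operator $\partial^2$ is elliptic and $T$ is holomorphic. Hence bounds on $|h|$ and $|T|$ in a disc imply bounds on all derivatives of $h$ in any smaller disc. We use this after *rescaling* a disc of radius $r$ to the unit disc, which replaces $h$ by $h/r$ and $T$ by $r^2T$, and preserves (4).

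### C.1 Proof of Lemma 3

(a) If $\rho(u)=y/100$, use $|h|\le y$. Otherwise $|T|=\rho(u)^{-2}$ at a point within distance $\rho(u)$, and (5) gives $|h(u)|\le3\rho(u)$.

(b) Rescale $D(u,\rho(u))$. The second derivatives of $h$ are then bounded on the disc of radius $\frac12$. By (4), $|\nabla h|^2\ge\frac12$ wherever $|h|$ is sufficiently small.

Cover the disc of radius $\frac14$ by a bounded number of small squares. On each square that contains such a point, one partial derivative of $h$ is bounded away from zero. The set $\{|h|<t\rho\}$ therefore has area at most $Ct\rho(u)^2$ in $D(u,\rho(u)/4)$. For larger $r\le a(u)$, cover $D(u,r)$ by $O(r^2/\rho(u)^2)$ such discs.

(c) For $y\le1$, we have $|T|\le C\Lambda^2/y^2$, which gives the bound on $\rho$. Now fix $u_0$, of height $y\le\frac12$.

If $|T|\le y^{-2}$ on $D(u_0,y/20)$, then $a(u)=\operatorname{Im}u/100$ on $D(u_0,y/100)$, and the measure is bounded by a constant.

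Otherwise, choose $v_0\in D(u_0,y/20)$ with $|T(v_0)|>y^{-2}$. Then $|T/T(v_0)|<\Lambda^3$ on $\overline{D(v_0,y/2)}$. By Jensen's formula, the set $\mathcal Z$ of zeros in $\overline{D(v_0,y/4)}$ has at most $C\ell$ elements, counted with multiplicity.

We use the following lemma [19]. If $F$ is holomorphic and $|F/F(v_0)|<e^A$ on $\overline{D(v_0,r)}$, with $A>1$, then $|F'/F-\sum_z(u-z)^{-1}|\le CA/r$ on $D(v_0,r/4)$. The sum runs over the zeros in $\overline{D(v_0,r/2)}$. Here it gives

$$|T'/T|\le C\ell/\sigma(u)\quad\text{on }D(u_0,y/20),\qquad\sigma(u)=\min\big(y,\operatorname{dist}(u,\mathcal Z)\big),$$

where the prime denotes a derivative.

For $u\in D(u_0,y/100)$, put $t=c\sigma(u)/\ell$, so that $|T|$ varies by at most a factor 2 on $D(u,3t)$. If $\rho(u)\ge t$, then $a(u)\ge t/2$. If not, then for every $v\in D(u,t)$ the number $\rho(v)^{-2}$ is a value of $|T|$ in $D(u,3t)$, and so $a(u)\ge t$. In both cases,

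$$a(u)\ge c\max\big(\sigma(u)/\ell,\ y/\Lambda^2\big).$$

Integrating $a^{-2}$ gives $O(\ell^2)$, plus $O(\ell^3)$ for each zero. The total is $O(\ell^4)$. ∎

### C.2 Proof of Lemma 4

Take any sequence of pairs of eigenstates and points with $e(u)\to0$. It suffices to prove both conclusions along a subsequence.

The function $w=h-h'$ is 4-Lipschitz. By (9), its oscillation is therefore $o(\rho(u))$ on $D(u,5\rho(u))$ and $o(\rho^*)$ on $D(u^*,\rho^*)$.

If $\rho^*=\operatorname{Im}u^*/100$ along a subsequence, then $y\le C\rho(u)$. The first term of (9) then gives $w(u)=o(\rho(u))$.

Otherwise, rescale $D(u^*,\rho^*)$. By (8), $|T|\le4$ on the disc of radius 2, and its maximum on the closed unit disc is 1. Along a subsequence, $T\to T_\infty\not\equiv0$ and $h\to h_\infty$ smoothly. The limit satisfies (4). It is not harmonic on the unit disc: otherwise $\partial h_\infty$ would be holomorphic of constant modulus $\frac12$, forcing $T_\infty h_\infty=0$.

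On the unit disc, we may assume that $w$ converges uniformly to a constant $w_0\in[-\infty,\infty]$. If $w_0$ were infinite, then $\Delta h'=(|\nabla h'|^2-1)/h'\to0$, and $h_\infty$ would be harmonic. So $w_0$ is finite.

Choose a point where $\Delta h_\infty\ne0$ and $h_\infty\ne w_0$. Near it, $h'$ stays away from zero, so $T'$ is bounded by (5) and $h'\to h_\infty-w_0$ smoothly. Subtracting the two Liouville equations gives $w_0\Delta h_\infty=0$, hence $w_0=0$.

In both cases $w=o(\rho(u))$ on $D(u,5\rho(u))$, which is the first conclusion.

For the second, rescale $D(u,\rho(u))$. If $|h|\ge\eta$ at the centre, then eventually $|h|,|h'|\ge\eta/2$ on a disc of fixed radius. Both $T$ and $T'$ are bounded there by (5), so $w\to0$ with all derivatives near the centre. Finally, $(T-T')h=\partial^2w-T'w\to0$. ∎

## D Stability of truncation

Regard vectors as matrices with the Hilbert-Schmidt norm, and put $\varepsilon=\|\varphi-\zeta\|$. Let $P$ and $Q$ project onto the complements of the retained left and right Schmidt spaces. Put

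$$\varphi^\perp=P\varphi Q=\varphi-\varphi_{D'},\qquad\zeta^\perp=P\zeta Q,\qquad A=\|\varphi^\perp-\zeta^\perp\|\le\varepsilon.$$

The differences $\varphi_{D'}-\zeta$ and $\varphi-\zeta$ agree outside this block, so

$$\|\varphi_{D'}-\zeta\|^2=\varepsilon^2-A^2+\|\zeta^\perp\|^2.$$

By the Eckart-Young theorem, the squares of the Schmidt coefficients of $\varphi$ after the $D$-th sum to at most $\varepsilon^2$. Hence $\varphi^\perp$ has operator norm at most $\varepsilon/\sqrt{D'-D}$.

Projecting onto the range of $\zeta^\perp$, which has dimension at most $D$, gives $\|\zeta^\perp\|\le A+A'$ with $A'=\varepsilon\sqrt{D/(D'-D)}$. Therefore $\|\varphi_{D'}-\zeta\|^2\le\varepsilon^2+2AA'+A'^2\le(\varepsilon+A')^2$. ∎
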